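# Applicative bisimulation up to context is sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bisimulation up to context is sound for Abramsky's applicative bisimilarity, in both the call-by-name and the call-by-value pure λ-calculus. The question goes back to Lassen (1998). We impose no restriction on the relation or on the contexts, and the results also hold for simulations. Following Durier, Hirschkoff and Sangiorgi, we read the relation as a system of equations and show that its unfolding terminates.

## 1. The problem and the results

Terms are pure λ-terms up to α-conversion. We write I = λx.x and Ω = (λx.xx)(λx.xx), and a tilde denotes a finite list.

- In **call-by-name**, reduction is (λx.M) N P̃ → M[N/x] P̃. The *arguments* are all closed terms.
- In **call-by-value**, reduction is E[(λx.M)V] → E[M[V/x]], where V is a variable or an abstraction and E ::= [ ] | E M | V E. The *arguments* are the closed abstractions.

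For closed M, write M ⇓ λx.M′ if M →* λx.M′, and M⇓ if there is such an abstraction. For a relation X, let Φ(X) be the set of closed pairs (M,N) such that

> if M ⇓ λx.M′, then N ⇓ λx.N′ for some N′, and M′[L/x] X N′[L/x] for every argument L.

*Applicative similarity* ≲ is the greatest fixed point of Φ. Reduction is deterministic, so *applicative bisimilarity* ≈ is ≲ ∩ ≳.

Let X be a relation on closed terms. Its *open extension* relates M and N if Mθ X Nθ for every closing substitution θ of arguments. Its *context closure* Xᶜ is the least relation that contains the open extension and all pairs (x,x), and is closed under abstraction and application. Contexts may thus have many holes and may bind variables in them.

X is a *bisimulation up to context* if X and its converse both satisfy X ⊆ Φ(Xᶜ).

**Theorem A (call-by-name).** If X ⊆ Φ(Xᶜ), then X ⊆ ≲.

**Theorem B (call-by-value).** If X ⊆ Φ(→* ; Xᶜ ; ≲), where ";" is relational composition, then X ⊆ ≲.

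**Corollary.** In both calculi, every applicative bisimulation up to context is contained in ≈.

### Previous results

Abramsky [1] and Howe [9] proved that ≈ is a congruence, and hence coincides with contextual equivalence. Building on Pitts's extension of Howe's method, Lassen [11] proved restricted up-to-context rules for applicative simulation in a call-by-value language, and left the unrestricted rule open. Biernacki, Lenglet and Polesiuk [3] record that the soundness of up to context remains open for applicative bisimilarity. I know of no later solution.

Up to context is known to be sound for other notions of bisimulation:

- Improvement [11, 16] also compares numbers of reduction steps.
- Normal-form bisimilarities [4, 12] are strictly finer than ≈ in these calculi.
- Environmental bisimulations [10, 13, 17] test functions on all *pairs of related* arguments, rather than on identical arguments.

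Theorems A and B keep Abramsky's original clause.

### The method

Durier, Hirschkoff and Sangiorgi [7] turn a bisimulation up to context in CCS into a system of equations. They prove uniqueness of solutions by fixing an observation of one solution and unfolding the equations until the observation is accounted for. A non-divergence hypothesis ensures that the unfolding stops.

Here there is one unknown Z for each convergent pair in X, and one equation Z L = C_L[Z̃] for each argument L. The context C_L may depend arbitrarily on L. Unfolding consists of three moves: evaluate, supply an argument, and pass to a term that fills a hole.

On raw terms these moves can go on forever, because a hole may lie inside the argument just supplied. We therefore annotate the left-hand term with a finite observation and supply only suitably normalised arguments. Non-divergence then becomes provable (Lemmas 5 and 7).

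## 2. Reduction to closure under application

We use two standard facts [1, 9].

- **(F1)** M ≲ N iff M L̃⇓ implies N L̃⇓ for all lists of arguments L̃.
- **(F2)** The open extension of ≲ is a precongruence. It contains β-conversion in call-by-name and βᵥ-conversion in call-by-value.

Let **R** be the greatest relation satisfying the hypothesis of the theorem being proved. It exists by Knaster–Tarski, and satisfies that hypothesis with equality. It suffices to show R ⊆ ≲.

Let **S** be the least relation on closed terms that contains R and is closed under application.

**Lemma 1.** On closed terms, Rᶜ = S.

*Proof.* Clearly S ⊆ Rᶜ. By induction, Rᶜ is reflexive and is preserved by substituting the same argument on both sides. So a closed pair obtained by the abstraction rule lies in Φ(Rᶜ) ⊆ R. Induction on the derivation of a closed pair in Rᶜ now puts it in S. ∎

## 3. Call-by-name

Here R = Φ(S). Membership in R depends only on the results of evaluation, so it is invariant under → and its converse on either side. A pair in S lies in R whenever one of its components is an abstraction. These observations give:

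> **(★)** If P R Q and one of P, Q evaluates to a term with more than m leading λ's, then P L₁…Lₘ R Q L₁…Lₘ for all closed L₁,…,Lₘ.

Indeed, if P diverges the conclusion is vacuous. Otherwise, for m ≥ 1, the two bodies instantiated with L₁ are S-related and one is an abstraction. Hence P L₁ R Q L₁, and we iterate.

### 3.1 Generic arguments

We use Böhm's permutators [2, Ch. 10],

T_p = λu₁…u_p w. w u₁…u_p.

Enumerate all variables as x₁, x₂, …, and let θₙ be the substitution xᵢ ↦ T_{ni}. For open terms, define

M ⊴ N iff Mθₙ S Nθₙ for infinitely many n.

On closed terms, ⊴ is S.

A *weak head normal form* (whnf) is an abstraction or a *neutral* term y Ã. A term N has *infinite order* if N z̃ reduces to an abstraction for every list z̃ of distinct fresh variables. In that case every substitution instance of N, applied to any terms, reduces to an abstraction.

**Lemma 2.** Let M ⊴ N, and suppose that head reduction of M terminates. Then one of the following holds.

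(a) M = M₁M₂ and N = N₁N₂, with M₁ ⊴ N₁ and M₂ ⊴ N₂.

(b) M →* λx.M′ and N →* λx.N′, with M′ ⊴ N′.

(c) N has infinite order.

(d) For some distinct fresh z̃, we have M z̃ →* y A₁…A_k and N z̃ →* y B₁…B_k, with Aᵢ ⊴ Bᵢ for all i.

*Proof.* Each θₙ(x) is an abstraction. So if Mθₙ S Nθₙ follows from the application rule for infinitely many n, then (a) holds. Otherwise Mθₙ R Nθₙ for all n in an infinite set J.

If a term has a whnf, its θₙ-instances converge for large n. If it has none, they all diverge. Since M has a whnf, so does N. If both whnfs are abstractions, we get (b) by supplying the argument θₙ(x).

Suppose one whnf is neutral. Its θₙ-instance evaluates to a term whose number of leading λ's tends to infinity with n. By (★), for each z̃,

(M z̃)θₙ R (N z̃)θₙ for all large n ∈ J.

Every M z̃ has a whnf, so every N z̃ has one. If (c) fails, then for a sufficiently long z̃,

M z̃ →* y A₁…A_k and N z̃ →* y′ B₁…B_l.

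Fix a large n ∈ J with n > k+l, and write θₙ(y) = T_p and θₙ(y′) = T_q. The terms P = (y Ã)θₙ and Q = (y′ B̃)θₙ are R-related. Their values have a = p−k+1 and b = q−l+1 leading λ's respectively. Moreover, Q applied to b arguments diverges if the last one is Ω. Write Ωʳ for a list of r copies of Ω.

- Suppose a > b. By (★), P Ωᵇ R Q Ωᵇ. The left side converges and the right side diverges, a contradiction.
- Suppose a < b, and put G = λv₁…v_{p+b}.Ω. By (★), P Ωᵃ⁻¹ G R Q Ωᵃ⁻¹ G. The left side evaluates to a term with b leading λ's. By (★) we may apply both sides to b−a further copies of Ω, which gives the same contradiction.

So a = b. Since p and q are multiples of n, we get p = q, y = y′ and k = l.

By (★), P Ωᵃ⁻¹ R Q Ωᵃ⁻¹. These terms evaluate to λw. w C₁…C_p and λw. w D₁…D_p, where Cᵢ = Aᵢθₙ and Dᵢ = Bᵢθₙ for i ≤ k. Fix i ≤ k and supply U = λu₁…u_p.uᵢ, obtaining U C̃ S U D̃. By the definition of S, there is j with 0 ≤ j ≤ p such that

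U C₁…C_j R U D₁…D_j and C_r S D_r for all r > j.

If i > j, then Cᵢ S Dᵢ. If i ≤ j, reduction gives

λu_{j+1}…u_p.Cᵢ R λu_{j+1}…u_p.Dᵢ.

S-related abstractions with closed bodies have S-related bodies, so again Cᵢ S Dᵢ. This holds for all large n ∈ J, which proves (d). ∎

### 3.2 Types

We record observations with non-idempotent intersection types [6]. Ours are those of the extensional relational model [5], with an added integer for the length of the argument stack.

A *type* is, inductively, a sequence σ = (h; μ₁, μ₂, …). The integer h is its *height*. The μᵢ are finite multisets of types, all but finitely many empty. The type is *blank* if all μᵢ are empty. Put

μ→σ = (h+1; μ, μ₁, μ₂, …) and ε = (0; [ ], [ ], …).

Every type is μ→σ for a unique pair μ, σ. Define sizes by

|σ| = 1 + max(h,0) + Σᵢ |μᵢ| and |μ| = Σ_{τ∈μ} |τ|.

Then |μ→σ| ≥ |μ| + |σ|, with strict inequality when σ has height at least 0.

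Environments assign finite multisets to variables and are added pointwise. *Basic* derivations use four rules.

- **(var)** x:[σ] ⊢ x : σ.
- **(abs)** From Γ, x:μ ⊢ M : σ infer Γ ⊢ λx.M : μ→σ.
- **(app)** From Γ ⊢ M : [τ₁,…,τ_k]→σ and Δᵢ ⊢ N : τᵢ for i = 1,…,k, where k ≥ 0, infer Γ+ΣΔᵢ ⊢ MN : σ.
- **(stop)** ⊢ λx.M : ε.

A basic derivation is *plain* if it does not use (stop). In a basic derivation, only free variables of the subject receive nonempty multisets.

Given a derivation for M, replacing its (var) leaves for x by derivations for N gives a derivation for M[N/x]. Conversely, every basic derivation for M[N/x] splits in this way. Nothing is copied or erased, so we have the usual consequences.

- **(T1)** Contracting a head redex typed by (app) and (abs) gives a derivation with the same environment and type, fewer nodes, and the same number of stops.
- **(T2)** Any β-step turns a plain derivation into a plain one with the same environment and type and no more nodes. There are fewer nodes if the contracted redex is the subject of a node.
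- **(T3)** If M → M′, a basic derivation for M′ gives one for M with the same environment, type and number of stops.

To move typings across ⊴ we use *extended* derivations, in which (stop) is replaced by four rules.

- **(any)** ⊢ M : σ, if σ is blank.
- **(top)** Γ ⊢ M : σ, for any Γ and σ, if M has infinite order.
- **(β)** From Γ ⊢ M′ : σ infer Γ ⊢ M : σ, if M →* M′.
- **(η)** From Γ, z:μ ⊢ M z : σ infer Γ ⊢ M : μ→σ, if z is fresh for Γ and M.

An extended derivation without (any) and (top) can be made plain. Rule (β) is admissible by (T3). Rule (η) is admissible because a plain derivation of its premise ends in (app), whose left premise is the desired conclusion.

**Lemma 3 (transfer).** Let M ⊴ N, and let δ be a basic derivation of Γ ⊢ M : σ. Then Γ ⊢ N : σ has an extended derivation, which avoids (any) if δ is plain.

*Proof.* We use lexicographic induction on the number of nodes of δ, then on |σ|.

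Head-reduce M together with δ, using (T1), as long as the leftmost leaf of the derivation is (var). If that leaf is (stop) at some stage, then Γ is empty and σ is blank, since these two properties propagate down the leftmost branch. In that case δ is not plain, and we use (any).

Otherwise we reach a head normal form, and Lemma 2 applies to M ⊴ N.

(a) Apply the induction hypothesis to the premises of δ, and use (app).

(b) The derivation reached for λx.M′ ends in (abs). Apply the induction hypothesis to its premise, and use (abs) and (β).

(c) Use (top).

(d) Let z̃ = z₁…zₘ and σ = μ₁→…→μₘ→σ′. The head normal form reached is λz₁…z_r. y A₁…A_s for some r ≤ m, and the remaining Aᵢ are z_{r+1},…,zₘ. Remove the last r (abs) nodes of its derivation and apply the body to z_{r+1},…,zₘ. This derives

Γ, z₁:μ₁, …, zₘ:μₘ ⊢ y A₁…A_k : σ′.

For i ≤ s, each subderivation for Aᵢ has fewer nodes than δ. For i > s, each is a single (var) node whose type belongs to some μ_t, and is therefore smaller than σ. The induction hypothesis thus transfers all of them to the Bᵢ. This types y B̃, and we finish with (β) and m uses of (η). ∎

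**Lemma 4.** Let T be closed and σ blank. If ⊢ T : σ has an extended derivation containing (top), then T⇓.

*Proof.* Closed terms typed in the empty environment can be substituted into extended derivations as before, except that derivations meant for the environment of a (top) leaf are discarded. If any input contains (top), so does the result, because a leaf that causes discarding itself survives.

We use induction on the number of nodes. Follow left premises of (app) as far as possible. This writes T = G P₁…P_k, where ⊢ G : ν₁→…→ν_k→σ is obtained by one of the following rules.

- **(top).** Then T⇓.
- **(any).** Then all νᵢ are empty and there is no other leaf. This contradicts the presence of (top).
- **(β).** Replace G by its reduct, delete the node, and use induction.
- **(abs).** If k = 0, then T is an abstraction. Otherwise contract the head redex and use induction.
- **(η).** If k ≥ 1, substituting P₁ for z gives a smaller derivation for T, and induction applies. If k = 0, then σ = [ ]→σ′ with σ′ blank. Substituting Ω for z gives a smaller derivation of ⊢ TΩ : σ′. So TΩ⇓, and hence T⇓. ∎

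### 3.3 The unfolding terminates

For a basic derivation δ, call an (app) node a *redex node* if the subject of its left premise is an abstraction. Let c(δ) be the sum, over redex nodes, of the size of the type of that premise. If δ derives ⊢ P : σ with P closed, put

- W(δ) = c(δ) + |σ| if P is an abstraction;
- W(δ) = c(δ) if P is an application.

**Lemma 5.** Let δ be a basic derivation of ⊢ P : σ, where P is a closed application.

(i) Each immediate subderivation δ′ satisfies W(δ′) ≤ W(δ).

(ii) If σ has height at least 0 and P → P′, then ⊢ P′ : σ has a basic derivation δ′ with the same number of stops and W(δ′) < W(δ).

*Proof.* Write P = (λx.M) P₁…P_k with k ≥ 1. The head abstraction has a type ν₁→…→ν_k→σ, whose size is counted in c(δ).

(i) Consider the left premise. If k = 1, the extra summand in W(δ′) is exactly that size. If k > 1, there is no extra summand. A right premise has a type τ ∈ ν_k and does not contain the head redex node, so c(δ′) + |τ| ≤ c(δ).

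(ii) Write the type of λx.M as ν₁→ρ. Since ρ has height at least 0, this type is not ε. So the rule is (abs), and (T1) applies.

Contraction removes the summand |ν₁→ρ|. A new summand can arise at a replaced leaf for x, and these total at most |ν₁|. One further summand |ρ| can arise if M[P₁/x] is an abstraction, either in function position or at the root. There are no others, and |ν₁| + |ρ| < |ν₁→ρ|. ∎

Say that a list K₁…K_h of closed terms *fits* σ if σ = μ₁→…→μ_h→ε and ⊢ Kᵢ : τ has a plain derivation for every i and every τ ∈ μᵢ.

**Proposition 6.** Let P S Q, and let δ be a basic derivation of ⊢ P : σ with exactly one stop. If K̃ fits σ, then Q K̃⇓.

*Proof.* We use lexicographic induction on W(δ), then on the size of P. Write σ = μ₁→…→μ_h→ε.

**Case 1: P R Q.** By Lemma 5(ii), P ⇓ λx.P′, and this value has a derivation δ₁ of type σ with one stop and W(δ₁) ≤ W(δ). Hence Q ⇓ λx.Q′. If h = 0, we are done.

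Otherwise, take plain derivations of ⊢ K₁ : τ for the finitely many τ ∈ μ₁. Repeatedly contract a redex of K₁ that is the subject of a node in one of them. By (T2) this terminates. It yields K =β K₁ with plain derivations of the same types, each with c = 0.

Applying (app) to δ₁ and these derivations types (λx.P′)K with weight c(δ₁) + |σ| = W(δ₁). By Lemma 5(ii), P′[K/x] has a one-stop derivation of type μ₂→…→μ_h→ε and of weight less than W(δ).

Since P′[K/x] S Q′[K/x], induction gives Q′[K/x] K₂…K_h⇓. This term is β-convertible to Q K̃, so Q K̃⇓ by (F2).

**Case 2: P = P₁P₂ and Q = Q₁Q₂, with P₁ S Q₁ and P₂ S Q₂.** The premises of δ are ⊢ P₁ : μ→σ and ⊢ P₂ : τ for τ ∈ μ. Transfer each of them to Q₁ or Q₂ by Lemma 3.

If one of the resulting derivations contains (top), assemble them with the derivations for K̃ into a derivation of ⊢ Q K̃ : ε. Lemma 4 gives Q K̃⇓.

Otherwise, each plain premise of δ yields a plain derivation for the corresponding Qᵢ. Exactly one premise is not plain. By Lemma 5(i), the induction hypothesis applies to it.

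If it is the premise for P₁, then the list Q₂, K₁, …, K_h fits μ→σ. Induction gives Q₁ Q₂ K̃⇓.

Suppose it is a premise ⊢ P₂ : τ. We then have a derivation of ⊢ Q₁ Q₂ K̃ : ε that is plain except for one *assumed leaf* ⊢ Q₂ : τ. Reduce the term together with this derivation, as in (T1). The assumed leaf has a closed subject, so it is neither altered nor copied.

The derivation shrinks at each step. So we reach either an abstraction, and are done, or a term Q₂ H̃ whose head Q₂ is typed by the assumed leaf. In the latter case the rest of the derivation is plain, so H̃ fits τ. Induction gives Q₂ H̃⇓, and therefore Q K̃⇓. ∎

**Proof of Theorem A.** Let M R N and M L̃⇓. By (stop) and (T3), ⊢ M L̃ : ε has a derivation with exactly one stop. By Lemma 1, M L̃ S N L̃. The empty list fits ε, so Proposition 6 gives N L̃⇓. By (F1), M ≲ N. ∎

## 4. Call-by-value

Now R = Φ(S⁺), where S⁺ denotes →* ; S ; ≲.

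We use the standard model D ≅ [D → D⊥], where D⊥ is D with a new least element ⊥. Environments take values in D, values denote elements of D, and terms denote elements of D⊥. Application is strict. We need the following facts [8, 14].

- The semantics is compositional and continuous, and it validates βᵥ-conversion.
- For closed M, ⟦M⟧ ≠ ⊥ iff M⇓.
- Define p₀(d) = (e ↦ ⊥) and p_{n+1}(d) = pₙ∘d∘pₙ for d ∈ D, with pₙ(⊥) = ⊥. The pₙ have finite images and satisfy pₘ∘pₙ = p_{min(m,n)}. They form an increasing chain whose supremum is the identity.

These projections are defined by the terms p₀ = λf.λx.Ω and p_{n+1} = λf.λx. pₙ(f(pₙ x)).

Write M ⊑ N if ⟦M⟧ρ ⊑ ⟦N⟧ρ for every environment ρ. For closed terms this implies M ≲ N, by (F1).

### 4.1 Marked terms

We use a variant of the Hyland–Wadsworth labelled calculus [2, Ch. 14]:

A, B ::= x | λⁿx.A | A B | ⟨A⟩ₙ  (n ∈ ℕ).

The *erasure* ⌊A⌋ deletes all marks and brackets. The ordinary term A† is obtained by reading λⁿx.B as pₙ(λx.B†) and ⟨B⟩ₙ as pₙ B†. Put ⟦A⟧ = ⟦A†⟧.

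Let U range over closed marked abstractions, which we call *marked values*. The *outer mark* of U = λᵏx.B is k, and U↾n is obtained by replacing it with min(k,n).

Reduction takes place in contexts E ::= [ ] | E A | U E | ⟨E⟩ₙ, by the rules

(λⁿ⁺¹x.B) U → ⟨B[U↾n / x]⟩ₙ and ⟨U⟩ₙ → U↾n.

It is deterministic and preserves denotations. The first rule erases to one call-by-value step, and the second to an equality. An irreducible closed term is a marked value or has the form E[(λ⁰x.B)U], which denotes ⊥.

The unfolding moves form a relation ≻ on closed marked terms:

- A ≻ A′ if A → A′.
- A₁A₂ ≻ A₁, A₁A₂ ≻ A₂, and ⟨A⟩ₙ ≻ A.
- λⁿ⁺¹x.B ≻ B[U/x] if *all* marks in U are at most n.

**Lemma 7.** There is no infinite ≻-chain.

*Proof.* We use Tait's reducibility method. Call A *grounded* if no infinite chain starts from it. Define *good* marked values by recursion on the outer mark:

- λ⁰x.B is good.
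- λⁿ⁺¹x.B is good if, for every good U with outer mark at most n, the term B[U/x] is grounded, and B[U/x] →* U′ implies that U′↾n is good.

**(1)** *If U is good, so is U↾k.* This follows by induction on the outer mark. Lowering it from n+1 to j+1 restricts the arguments to be considered, and U′↾j = (U′↾n)↾j is good by induction.

Call a closed term *m-safe* if it is grounded and any marked value it reduces to is good, with outer mark at most m. Reducts of m-safe terms are m-safe. We prove, by strong induction on m, that every closed term with all marks at most m is m-safe. Fix m and write "safe" for "m-safe".

**(2)** *A good value with outer mark at most m is safe.* Its successors have the form B[U/x], where the value is λⁿ⁺¹x.B and all marks of U are at most n < m. Such a U is good by the induction on m, so B[U/x] is grounded.

**(3)** *Let n ≤ m. If B is grounded and B →\* U implies that U↾n is good, then ⟨B⟩ₙ is safe.* Use induction on the length of the reduction of B. The successors of ⟨B⟩ₙ are B and at most one reduct. That reduct is ⟨B′⟩ₙ with B → B′, which is safe by induction, or B↾n, which is safe by (2).

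**(4)** *If A₁ and A₂ are safe, so is A₁A₂.* Use induction on the total length of their reductions. It suffices that all successors be safe. The only one not covered by assumption or induction is ⟨B[A₂↾n / x]⟩ₙ, where A₁ = λⁿ⁺¹x.B and A₂ is a value. It is safe by (1), the goodness of A₁, and (3).

Now let A be a possibly open term with all marks at most m. Let γ be a closing substitution of good values with outer marks at most m. We show by induction on A that Aγ is safe.

Variables are handled by (2), applications by (4), and brackets by (1) and (3). For an abstraction, the induction hypothesis for its body and (1) show that Aγ is good, and (2) applies. Taking A closed completes the induction on m. ∎

### 4.2 Arguments with small marks suffice

**Lemma 8.** For every argument V and every n, there is a marked value U with all marks at most n such that pₙ⟦V⟧ ⊑ ⟦U⟧ and ⌊U⌋ ⊑ V.

*Proof.* Write "let y = M in N" for (λy.N)M. Define *normal* values and terms by

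v ::= x | λx.t  and  t ::= v | Ω | let y = x v in t.

Every normal term has the form ℓ[v] or ℓ[Ω], where ℓ is a sequence of lets. The latter denotes ⊥. In the model, E[ℓ[M]] equals ℓ[E[M]] for every evaluation context E, with bound variables chosen fresh.

Steps 1 and 2 prove an approximation theorem by hereditary substitution. Neither introduces free variables.

**Step 1.** *For every k and all normal t and v, there is a normal t′, which is a value if t is, such that*

(λx.t)(p_k v) ⊑ t′ ⊑ t[v/x].

Use induction on k, then on t. If v is a variable, take t′ = t[v/x]. So let v = λz.s.

For t = x, take v. Leave other variables and Ω unchanged. For an abstraction, or a let whose head variable is not x, apply the induction hypothesis to the components.

There remains t = (let y = x w in t₁). If k = 0, the left side denotes ⊥, and we take Ω. Let k = j+1. The inner induction gives w′ and t₁′ for w and t₁. The outer induction gives s′ with v(p_j w′) ⊑ s′ ⊑ v w′. Hence

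(λx.t)(p_k v) ⊑ (λy.t₁′)(p_j s′) and (λy.t₁′) s′ ⊑ t[v/x].

If s′ = ℓ[Ω], take Ω. If s′ = ℓ[u] with u a normal value, the outer induction gives t₂ with (λy.t₁′)(p_j u) ⊑ t₂ ⊑ t₁′[u/y]. Take t′ = ℓ[t₂].

**Step 2.** Let M⁽ᵏ⁾ be obtained from M by replacing each application M₁M₂ with M₁(p_k M₂). *There is a normal t, which is a value if M is, such that M⁽ᵏ⁾ ⊑ t ⊑ M.*

Use induction on M. Only the application case needs an argument, so let t₁ and t₂ be given for its two components. If either ends in Ω, take Ω. Otherwise write tᵢ = ℓᵢ[vᵢ] and take ℓ₁[ℓ₂[t′]]. Here t′ is (let y = v₁v₂ in y) if v₁ is a variable, and is given by Step 1 for v₁(p_k v₂) if v₁ is an abstraction.

**Step 3.** The ⟦V⁽ᵏ⁾⟧ increase to ⟦V⟧, and pₙ is continuous with finite image. So pₙ⟦V⁽ᵏ⁾⟧ = pₙ⟦V⟧ for some k. Step 2 then gives a closed normal value v ⊑ V with pₙ⟦v⟧ = pₙ⟦V⟧.

For any term t, let tⁿ be t with every λ marked n. Put U = vⁿ. It remains to show pₙ⟦v⟧ ⊑ ⟦vⁿ⟧. This is immediate for n = 0, so let n = j+1.

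We prove by induction on normal t that, for every ρ with values in the image of p_j,

p_j(⟦t⟧ρ) ⊑ ⟦tⁿ⟧ρ,

and that this holds with pₙ in place of p_j when t is an abstraction.

Variables and Ω are immediate. For t = λx.s and d ∈ D, put ρ′ = ρ[x := p_j d]. By induction and idempotence,

pₙ(⟦t⟧ρ)(d) = p_j(⟦s⟧ρ′) ⊑ p_j(⟦sⁿ⟧ρ′) = (⟦tⁿ⟧ρ)(d).

Since p_j ⊑ pₙ, both claims follow.

For t = (let y = x w in s), put f = ρ(x). Then f = pₙ f = p_j∘f∘p_j, so

e := f(⟦w⟧ρ) = f(p_j(⟦w⟧ρ)) ⊑ f(⟦wⁿ⟧ρ).

If e = ⊥, there is nothing to prove. Otherwise e lies in the image of p_j, and

p_j(⟦t⟧ρ) = p_j(⟦s⟧ρ[y := e]) ⊑ p_j(⟦sⁿ⟧ρ[y := e]) ⊑ ⟦tⁿ⟧ρ. ∎

### 4.3 Soundness

**Proposition 9.** If A is a closed marked term and ⌊A⌋ S⁺ N, then A† ≲ N.

*Proof.* We use induction along the transitive closure of ≻, which Lemma 7 allows.

If ⟦A⟧ = ⊥, then A† diverges and we are done. Otherwise A reduces to a marked value λⁿx.B, and this reduction erases to the full evaluation of ⌊A⌋.

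Let ⌊A⌋ →* P S Q ≲ N. It suffices to show A† ≲ Q.

If the reduction to P is nonempty, then P = ⌊A′⌋ for a proper reduct A′ of A. Since ⟦A′⟧ = ⟦A⟧, the induction hypothesis for A′ suffices. So assume ⌊A⌋ = P.

If A = ⟨A′⟩_k, then ⟦A⟧ ⊑ ⟦A′⟧, and the induction hypothesis for A′ again suffices. Otherwise, if P S Q follows from the application rule, then A = A₁A₂. We use the induction hypothesis twice, and (F2).

There remains the case P R Q. Since P ⇓ λx.⌊B⌋, we have Q ⇓ λx.Q′. By (F1), it suffices to prove A†V ≲ QV for every argument V.

If n = 0, then A†V diverges. If n = j+1, take U from Lemma 8 for V and j. Then λⁿx.B ≻ B[U/x]. Supplying the argument ⌊U⌋ to the pair P R Q gives

⌊B[U/x]⌋ S⁺ Q′[⌊U⌋/x].

Therefore

A†V ⊑ (B[U/x])† ≲ Q′[⌊U⌋/x] ⊑ QV.

The first step uses p_j⟦V⟧ ⊑ ⟦U⟧, the second is the induction hypothesis, and the third uses ⌊U⌋ ⊑ V. ∎

**Proof of Theorem B.** Let M R N, and let Mⁿ be M with every λ marked n. Proposition 9 gives (Mⁿ)† ≲ N for every n. By continuity, the ⟦Mⁿ⟧ increase to ⟦M⟧. So if M Ṽ⇓, then (Mⁿ)† Ṽ⇓ for some n, and hence N Ṽ⇓. By (F1), M ≲ N. ∎

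The Corollary follows by applying Theorems A and B to the relation and to its converse.

## 5. Sharpness and scope

It is well known that up to context cannot be combined freely with up to bisimilarity. Take M = λx.I, N = λx.Ω and X = {(M,N)}. In both calculi,

I ≈ MI, MI Xᶜ NI, and NI ≈ Ω.

So X ⊆ Φ(≈ ; Xᶜ ; ≈), although M ≲ N fails. Thus →* in Theorem B cannot be replaced by ≈, or even by βᵥ-conversion.

The example also shows why the usual theory of enhancements [15] does not apply to Φ directly. A monotone map f is *compatible* if f(Φ(X)) ⊆ Φ(f(X)) for all X. Compatible maps are sound and closed under composition, and X ↦ (≈ ; X ; ≈) is compatible. Hence no compatible map contains context closure, even though context closure is sound.

Our theorems concern the two pure calculi. We make no claim about extensions with primitive data, such as the ML fragment in which Lassen worked, or with effects. The combination with reduction and similarity is proved only for call-by-value.
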